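# Conditional Inference without a Functional Central Limit Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Andrews and Mikusheva (2016) prove that conditional tests control size in moment condition models, whatever the strength of identification. Their theorem requires the whole moment process to be asymptotically Gaussian, and it raises the critical value by a positive constant. This paper relaxes both requirements. For independent or weakly dependent data, normality is needed only at the hypothesized parameter value, and a uniform law of large numbers suffices elsewhere. For independent data we find the sharp trade-off between the rate in this law and the smoothness of the statistic. The quasi-likelihood ratio test can be valid with no finite moments away from the null value, and under a mild condition it is uniformly asymptotically similar with no added constant. In linear instrumental variables models with i.i.d. data it controls size with no restriction on the distribution of the endogenous regressors.

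Key words: weak identification, conditional inference, uniform law of large numbers, similar test

## 1 Introduction

Identification-robust tests differ in how much of the data they use. The Anderson-Rubin test evaluates the sample moments only at the hypothesized value $\theta_0$, so it needs a central limit theorem only there. The conditional tests of Andrews and Mikusheva (2016, henceforth AM) seek greater power by using the moments at every $\theta$. Their size guarantee accordingly assumes a central limit theorem for the entire path. That assumption can fail because the moment function is irregular in $\theta$, or because the moments have heavy tails at parameter values which the researcher never meant to test.

This paper shows that the tests do not need a Gaussian path. We obtain the conclusion of AM's Theorem 1, for the same statistics and critical values, from a central limit theorem at $\theta_0$ and a uniform law of large numbers. The demeaned moment process need not converge, or even be stochastically bounded. With independent data the Lipschitz constant of the statistic may also diverge, at any rate slower than the reciprocal of the uniform error in an average of $\sqrt T$ observations. At that rate itself, size can be one.

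For the quasi-likelihood ratio (QLR) statistic we can go further. With independent data, a studentized law of large numbers replaces every population condition away from $\theta_0$. This law holds in every sample when the moment functions span a space of dimension $o(\sqrt T)$.

We also remove the constant $\varepsilon$ which AM add to the critical value. The unadjusted QLR test is uniformly asymptotically similar when the parameter space is connected and the moments vary continuously and nontrivially with $\theta$. Some such condition is necessary: under AM's assumptions alone, a nominal 5% test can reject with limiting probability 6.8%.

Section 2 reviews the setting. Section 3 explains our approach and its relation to earlier work. Section 4 treats general statistics, Section 5 treats the QLR statistic and linear IV, and Section 6 concludes. All proofs are in the Appendix.

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_\infty$ for its supremum over parameter values. For positive semidefinite $\Omega$ let $\|v\|_\Omega^2=\sup_a(2a'v-a'\Omega a)$. This equals $v'\Omega^+v$ on the range of $\Omega$, where $\Omega^+$ is the Moore-Penrose inverse, and is infinite elsewhere. The vector $\zeta$ is $N(0,I_k)$. All statistics and suprema are assumed measurable.

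## 2 Moment models and conditional tests

We observe $g_T(\theta)=T^{-1/2}\sum_{t=1}^T\varphi(X_t,\theta)\in\mathbb R^k$ for $\theta\in\Theta$, with $k$ fixed. Its mean function is $m_T$. The family $\mathcal P_0$ consists of laws satisfying the null $m_T(\theta_0)=0$, and $m_T$ is otherwise unrestricted. Let $\widehat\Sigma(\cdot,\cdot)$ be a positive semidefinite estimate of the covariance function $\Sigma(\cdot,\cdot)$. Write $\widehat\Sigma_0$ and $\Sigma_0$ for their values at $(\theta_0,\theta_0)$.

AM condition on the process

$$h_T(\theta)=g_T(\theta)-\widehat\Sigma(\theta,\theta_0)\widehat\Sigma_0^{-1}g_T(\theta_0).$$

They compare a statistic $R=R(g_T(\theta_0),h_T,\widehat\Sigma)$ with $c_\alpha$, the $(1-\alpha)$-quantile of $R(\widehat\Sigma_0^{1/2}\zeta,h_T,\widehat\Sigma)$ given the data. The leading choice is

$$QLR=\|g_T(\theta_0)\|^2_{\widehat\Sigma_0}-\inf_\theta\|g_T(\theta)\|^2_{\widehat\Sigma(\theta,\theta)}.$$

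### 2.1 The Gaussian approximation

AM use the following four conditions. Our version of the fourth includes a factor $L_T\ge1$, which equals one in their paper, and lets $R$ depend on $T$.

**Assumption 1.** The bounded Lipschitz distance between $g_T-m_T$ and a mean-zero Gaussian process with covariance $\Sigma$ tends to zero uniformly over $\mathcal P_0$.

**Assumption 2.** The eigenvalues of $\Sigma(\theta,\theta)$ lie in $[1/\bar\lambda,\bar\lambda]$ for all $\theta$ and all $P\in\mathcal P_0$.

**Assumption 3.** $\|\widehat\Sigma-\Sigma\|_\infty\to0$ in probability, uniformly over $\mathcal P_0$.

**Assumption 4.** For each $C$ there is a $K$, not depending on $T$, such that $|R|\le K$ and

$$|R(\xi_1,h_1,\Sigma_1)-R(\xi_2,h_2,\Sigma_2)|\le K\big\{\|\xi_1-\xi_2\|+L_T\|h_1-h_2\|_\infty+L_T\|\Sigma_1-\Sigma_2\|_\infty\big\}$$

whenever $\|\xi_i\|\le C$, $h_i(\theta_0)=0$, and the covariance functions $\Sigma_i$ satisfy Assumption 2 with $2\bar\lambda$ in place of $\bar\lambda$.

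AM's Lemma 2 shows that QLR satisfies Assumption 4 with $L_T=1$. Their Theorem 1 states that under Assumptions 1–4 with $L_T=1$,

$$\limsup_{T\to\infty}\sup_{P\in\mathcal P_0}P\{R>c_\alpha+\varepsilon\}\le\alpha\quad\text{for every }\varepsilon>0.\tag{1}$$

### 2.2 Failure of the approximation in examples

**Example 1. (Linear IV)** Let $\varphi(X_t,\theta)=Z_t(Y_t-D_t'\theta)$ and $U_t=Y_t-D_t'\theta_0$. At $\theta_0$ the moment is $Z_tU_t$, while elsewhere it also involves $Z_tD_t'$. If this product has infinite variance, Assumptions 1–3 fail however well behaved $Z_tU_t$ is. If $D_t$ is a treatment received by a handful of units, then $\sum_tZ_tD_t'$ is close to compound Poisson and no rescaling makes it Gaussian. $\Box$

**Example 2. (Continuous moments)** Let the data be i.i.d., let $\Theta$ be compact, and let $\varphi$ be bounded and continuous in $\theta$. These conditions give a uniform law of large numbers. They do not give a functional central limit theorem (Strassen and Dudley (1969)). $\Box$

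## 3 Conditioning without a Gaussian limit

### 3.1 The profile of a statistic

Define $\xi_T=\widehat\Sigma_0^{-1/2}g_T(\theta_0)$ and the *profile*

$$\Psi_T(z)=R(\widehat\Sigma_0^{1/2}z,h_T,\widehat\Sigma),\qquad z\in\mathbb R^k.$$

We set both to zero when they are undefined, an event whose probability vanishes in all our results. The statistic is $\Psi_T(\xi_T)$, and $c_\alpha=c_\alpha(\Psi_T)$ is a quantile of $\Psi_T(\zeta)$. Although $h_T$ may have no limit, the profile stays in a compact subset of $\mathcal C$, the space of continuous functions on $\mathbb R^k$ under locally uniform convergence.

We say that *asymptotic independence* holds if, along every sequence $P_T\in\mathcal P_0$, the pair $(\xi_T,\Psi_T)$ is tight and each subsequential limit has the form $(\zeta,\Psi)$ with $\zeta$ independent of $\Psi$. This property implies (1), and it places no requirement on the law of $\Psi$.

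### 3.2 Deleting observations

We describe the argument informally here. Suppose the data are i.i.d. and $x_t=\Sigma_0^{-1/2}\varphi(X_t,\theta_0)$ is bounded. Tilt the law of each observation by the factor $1+\lambda'x_t/\sqrt T$. In this family $\xi_T$ is asymptotically $N(\lambda,I_k)$, complete and sufficient. By the reasoning of Basu's theorem, it is asymptotically independent of any statistic whose limit law does not depend on $\lambda$.

The tilt can be produced by deleting about $\sqrt T$ observations, with probabilities that depend on $x_t$. Deletion changes $g_T$ by a drift and a noise term. The drift is $\Sigma(\cdot,\theta_0)\Sigma_0^{-1/2}\lambda$, which the definition of $h_T$ removes. The noise is $T^{-1/2}$ times a centered sum of about $\sqrt T$ terms. It is therefore an *average*, and a law of large numbers makes it vanish. So the limit law of the profile does not depend on $\lambda$.

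### 3.3 Relation to the literature

Conditioning under weak identification is due to Moreira (2003) and was extended to GMM by Kleibergen (2005). The tests studied here are AM's, and their Theorem 1 is the closest earlier result. They note that $\varepsilon$ can be dropped if the statistic is assumed to have a uniformly bounded density. This excludes QLR in the basic case where it has a $\chi^2_1$ limit.

Later work on these tests continues to rely on a Gaussian process or a Gaussian reduced form. Examples include Moreira and Moreira (2019), Andrews and Mikusheva (2022), and Moreira, Newey and Sharifvaghefi (2026), who compute the infimum in QLR exactly for linear IV. Moreira and Sharifvaghefi (2026) name heavy tails as a threat to the conditional critical value. They also show that minimizing over a grid can drive the null rejection probability to zero, so connectedness cannot simply be omitted from our similarity result.

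Andrews and Guggenberger (2019) prove uniform similarity for a different conditional test, built from the moments and their Jacobian at $\theta_0$. They allow singular $\Sigma_0$, which we do not, and our convention for singular matrices is modeled on theirs. They require more than two finite moments for the Jacobian, which in Example 1 is $-Z_tD_t'$. Our Corollary 1 requires none.

Our proof combines Basu (1955) with Le Cam's change of measure (see van der Vaart and Wellner (1996)). The link between shift invariance and independence is classical, and Tuvaandorj (2026) recently used it within a Gaussian limit experiment. Perturbing a fraction $T^{-1/2}$ of the coordinates appears in Chatterjee (2019), for a different purpose. Tudor (2023) studies asymptotic independence by Stein's method. Our contribution is to use deletion to establish the invariance when the moment process has no limit.

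## 4 Asymptotic behavior of conditional tests

### 4.1 Uniform validity

Let $X_t=F(e_t,e_{t-1},\dots)$ for i.i.d. innovations $e_t$, where $F$ and the law of $e_t$ may depend on $P$. Put $y_t=\varphi(X_t,\cdot)-E\varphi(X_t,\cdot)$. Let $y_t^{[i]}$ be the value of $y_t$ after $e_{t-i},e_{t-i-1},\dots$ are replaced by independent copies. For independent copies $y^{(1)},y^{(2)},\dots$ of $y_1$, define

$$r(N)=\sup_{P\in\mathcal P_0}E\Big\|\frac1N\sum_{j=1}^Ny^{(j)}\Big\|_\infty .$$

**Assumption 5.**

(i) Uniformly over $\mathcal P_0$, the bounded Lipschitz distance between the vector $g_T(\theta_0)$ and $N(0,\Sigma_0)$ tends to zero, and the covariance function of $g_T$ converges to $\Sigma$ in $\|\cdot\|_\infty$.

(ii) $r(N)\to0$.

(iii) $\Delta=\sup_{P\in\mathcal P_0}\sum_{i\ge1}\big(E\|y_t-y_t^{[i]}\|_\infty^2\big)^{1/2}<\infty$.

**Discussion of Assumption 5.** Part (i) asks for normality at a single point. Part (ii) is a Glivenko-Cantelli condition, with no rate attached. By a finite covering argument it holds if $\Theta$ is compact, the variances of $y_t(\theta)$ are uniformly bounded, and the expected modulus of continuity of $y_t$ vanishes uniformly, however slowly. Part (iii) is a near-epoch dependence condition.

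For i.i.d. data, part (iii) holds with $\Delta=0$. Part (i) then holds, with $\Sigma$ the covariance of $y_t$, provided $\tau(B)\to0$ as $B\to\infty$. Here

$$\tau(B)^2=\sup_{P\in\mathcal P_0}E\big[\|x_t\|^2\,\mathbb I\{\|x_t\|>B\}\big],\qquad x_t=\Sigma_0^{-1/2}\varphi(X_t,\theta_0).$$

**Theorem 1.** *Let Assumptions 2–4 hold with $L_T=1$, together with either Assumption 1 or Assumption 5. Then asymptotic independence holds, and so does (1).*

The case of Assumption 1 is AM's theorem, which we include because Section 5.2 strengthens its conclusion. The case of Assumption 5 is new.

### 4.2 The sharp rate

The next result shows how the speed of the law of large numbers governs the class of valid statistics.

**Theorem 2.** *Let the data be i.i.d., let $\Sigma$ be the covariance function of $y_t$, and let Assumptions 2 and 4 hold. Suppose that for some $1\le B_T=o(\sqrt T)$,*

$$L_T\big\{B_T\,r(\lceil\sqrt T\rceil)+\tau(B_T)+\|\widehat\Sigma-\Sigma\|_\infty\big\}\to0$$

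*in probability, uniformly over $\mathcal P_0$. Then (1) holds.*

When $x_t$ is uniformly bounded and the covariance error is negligible, the condition is $L_T\,r(\lceil\sqrt T\rceil)\to0$. In the usual case $r(N)\asymp N^{-1/2}$, it allows $L_T=o(T^{1/4})$. Over the class of statistics in Assumption 4, this condition cannot be improved.

**Proposition 1.** *For each $\beta\in[0,1/2]$ there is an i.i.d. model with $|x_t|=1$, $\widehat\Sigma=\Sigma$ and $r(N)\asymp N^{-\beta}$, which satisfies Assumption 2 and violates Assumption 1. In this model some statistic satisfying Assumption 4 with $L_T=T^{\beta/2}$ has*

$$\lim_{T\to\infty}\sup_{P\in\mathcal P_0}P\{R>c_\alpha+\varepsilon\}=1\quad\text{for all }0\le\varepsilon<\alpha.$$

For $\beta>0$, Theorem 2 applies to the same model whenever $L_T=o(T^{\beta/2})$. The case $\beta=0$ shows that Assumption 5(ii) cannot be deleted from Theorem 1.

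## 5 The conditional QLR test

### 5.1 Validity without moments

The QLR statistic studentizes the moments at each $\theta$, so a studentized law of large numbers is enough. Let $\bar\varphi$ be the sample mean of $\varphi(X_t,\cdot)$. Let $\bar\varphi_{\mathcal A}$ be its mean over a uniformly drawn subset $\mathcal A$ of $\lceil\sqrt T\rceil$ observations. With $E^*$ denoting the average over subsets, define

$$\widehat r_T=E^*\sup_\theta\|\bar\varphi_{\mathcal A}(\theta)-\bar\varphi(\theta)\|_{\widehat\Sigma(\theta,\theta)}.$$

**Assumption 6.** The data are i.i.d., and $\widehat\Sigma$ is the centered sample covariance function with divisor $T$. In addition:

(i) $\Sigma_0=\operatorname{Var}\varphi(X_t,\theta_0)$ is finite and nonsingular for each $P\in\mathcal P_0$, and $\tau(B)\to0$ as $B\to\infty$.

(ii) $\widehat r_T\to0$ in probability, uniformly over $\mathcal P_0$.

**Discussion of Assumption 6.** Part (i) is the usual condition for the Anderson-Rubin test. For $\theta\ne\theta_0$, neither $m_T(\theta)$ nor $\Sigma(\theta,\theta)$ need exist, and $\widehat\Sigma(\theta,\theta)$ may be singular. The set $\Theta$ and the moments away from $\theta_0$ may change with $T$. Part (ii) concerns a function of the data alone. It follows from Assumptions 2, 3 and 5(ii), and in many models it is automatic.

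**Lemma 1.** *If all coordinates of the functions $\varphi(\cdot,\theta)$, $\theta\in\Theta$, lie in a linear space of dimension $d$, then $\widehat r_T\le\sqrt d\,T^{-1/4}$ in every sample.*

**Theorem 3.** *Under Assumption 6 alone, (1) holds for $R=QLR$.*

### 5.2 Removing the constant

Define the standardized quantities

$$V(\theta)=\big(\widehat\Sigma(\theta,\theta)^+\big)^{1/2}\widehat\Sigma(\theta,\theta_0)\widehat\Sigma_0^{-1/2},\qquad A(\theta)=I_k-V(\theta)'V(\theta),$$

$$\widehat\delta(\theta)=\max\big\{\|A(\theta)\|,\ \|h_T(\theta)\|_{\widehat\Sigma(\theta,\theta)}\big\}.$$

The singular values of $V(\theta)$ are canonical correlations, so $A(\theta)$ is positive semidefinite. The number $\widehat\delta(\theta)$ measures how far the moments at $\theta$ are from a nonsingular linear transformation of those at $\theta_0$. For $\alpha<1/2$, fix $\kappa\in(0,1]$ with $P\{N(0,1)>\sqrt\kappa\}>\alpha$.

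**Lemma 2.** *In every sample with $\widehat\Sigma_0$ nonsingular, the QLR profile has the following properties.*

*(a) $\Psi_T$ is convex and $0\le\Psi_T(z)\le\|z\|^2$.*

*(b) If $\|h_T(\theta)\|_{\widehat\Sigma(\theta,\theta)}\le\kappa/2$, then $c_\alpha\ge\frac\kappa2\min\{\widehat\delta(\theta),\frac\kappa2\}$.*

*(c) If $\Theta$ is connected and $g_T$ and $\widehat\Sigma$ are continuous, then $c_\alpha\ge\frac\kappa2\min\{\sup_\theta\widehat\delta(\theta),\frac\kappa2\}$.*

Part (a) implies that the conditional distribution can have an atom only at zero. Parts (b) and (c) keep the critical value away from that atom. Let $\delta_T(\theta)$ be defined like $\widehat\delta(\theta)$, with $(m_T,\Sigma)$ in place of $(h_T,\widehat\Sigma)$.

**Assumption 7.** The set $\Theta$ is connected. For each $P$ and $T$, the functions $m_T$ and $\Sigma$ are continuous. Finally, $\liminf_T\inf_{P\in\mathcal P_0}\sup_\theta\delta_T(\theta)>0$.

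This assumption allows $m_T\equiv0$, so it imposes no identification. It also allows discontinuous sample moments, as in quantile IV.

**Theorem 4.** *Let $R=QLR$.*

*(a) Under the conditions of Theorem 1 or of Theorem 3, for every $\varepsilon>0$,*

$$\limsup_{T\to\infty}\sup_{P\in\mathcal P_0}P\{QLR>\max(c_\alpha,\varepsilon)\}\le\alpha.$$

*(b) Under the conditions of Theorem 1 and Assumption 7, for every $\alpha\in(0,1/2)$,*

$$\lim_{T\to\infty}\sup_{P\in\mathcal P_0}\big|P\{QLR>c_\alpha\}-\alpha\big|=0.$$

Without the last condition in Assumption 7, the unadjusted test can over-reject.

**Proposition 2.** *There is a model with bounded i.i.d. data, $\Theta=[0,1]$, a moment linear in $\theta$, and $\widehat\Sigma$ the sample covariance, which satisfies Assumptions 1–3. Along a sequence of null laws in this model, $P\{QLR>c_\alpha\}\to(1+e^{-1})\alpha$ for every $\alpha\in(0,1/2)$.*

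### 5.3 Example: linear IV regression

In Example 1 the conditional QLR test is the heteroskedasticity-robust conditional likelihood ratio test. When $\Theta=\mathbb R^q$, the degeneracy behind Proposition 2 cannot occur.

**Corollary 1.** *In Example 1, let the data be i.i.d., let $\Theta=\mathbb R^q$, and let $\widehat\Sigma$ be the sample covariance. Suppose that $Z_tU_t$ has mean zero and satisfies Assumption 6(i). Then for $\alpha\in(0,1/2)$,*

$$\lim_{T\to\infty}\sup_{P\in\mathcal P_0}\Big|P\{QLR>c_\alpha\}-\alpha P\{Z_tD_t'\ne0\text{ for some }t\le T\}\Big|=0.$$

Thus the unadjusted test controls size uniformly over all conditional distributions of $D_t$ given $(Z_t,U_t)$. Its limiting rejection rate is exactly $\alpha$, apart from samples in which the moments do not involve $\theta$ at all.

## 6 Conclusions

AM treat the mean of the moment process as a nuisance parameter. We have shown that their tests are also robust to the distribution of that process away from the null value, subject to a law of large numbers. We have also given conditions under which the QLR test needs no adjustment to its critical value. Our results concern size with a fixed number of moments. They do not address power, and those which dispense with Assumption 1 do not cover estimated nuisance parameters.

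## 8 Appendix

We prove uniform statements along an arbitrary sequence $P_T\in\mathcal P_0$, passing to subsequences when needed. Constants $C$ do not depend on $T$. We metrize $\mathcal C$ by $\sum_j2^{-j}\min\{1,\sup_{\|z\|\le j}|f_1(z)-f_2(z)|\}$.

Let $\sigma_b$ be independent random signs. We use the following standard inequalities (Ledoux and Talagrand (1991), Chapters 4 and 6; Boucheron, Lugosi and Massart (2013), Chapter 3).

- *Symmetrization.* For independent $v_b$, $E\|\sum(v_b-Ev_b)\|_\infty\le2E\|\sum\sigma_bv_b\|_\infty$. If $Ev_b=0$, then also $E\|\sum\sigma_bv_b\|_\infty\le2E\|\sum v_b\|_\infty$.
- *Contraction.* For fixed $v_b$ and scalars $|c_b|\le1$, $E\|\sum\sigma_bc_bv_b\|_\infty\le E\|\sum\sigma_bv_b\|_\infty$.
- *Khintchine.* For scalars $c_b$, $(\sum c_b^2)^{1/2}\le\sqrt2\,E|\sum\sigma_bc_b|$.
- *Efron-Stein.* The variance of a function of independent variables is at most half the sum of the mean squared changes from resampling each variable.

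For i.i.d. mean-zero $v_b$, Jensen's inequality shows that $E\|\sum_{b\le N}v_b\|_\infty$ is nondecreasing in $N$, and that $E\|N^{-1}\sum_{b\le N}v_b\|_\infty$ is nonincreasing.

**Lemma 3.** *Asymptotic independence implies (1). For $R=QLR$ it also implies the conclusion of Theorem 4(a), and*

$$E\big[\psi(c_\alpha)\big(\mathbb I\{QLR>c_\alpha\}-\alpha\big)\big]\to0\tag{2}$$

*for every bounded continuous $\psi$ with $\psi(0)=0$.*

**Proof.** For $f\in\mathcal C$ the support of $f(\zeta)$ is an interval, so its quantile function is continuous. If $f_j\to f$ in $\mathcal C$, then $f_j(\zeta)\to f(\zeta)$, and hence $c_\alpha(f_j)\to c_\alpha(f)$. The set $\{(z,f):f(z)\ge c_\alpha(f)+\varepsilon\}$ is therefore closed. By independence it has probability at most $\alpha$ under any limit $(\zeta,\Psi)$. The portmanteau theorem gives (1).

For QLR, Lemma 2(a) shows that $\Psi$ is convex and nonnegative with $\Psi(0)=0$. Thus $\Psi(sz)\ge s\Psi(z)$ for $s\ge1$. Each ray from the origin meets a level set $\{\Psi=c\}$ with $c>0$ at most once, so this set has Lebesgue measure zero.

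It follows that the closed set $\{f(z)\ge\max(c_\alpha(f),\varepsilon)\}$ has limiting probability at most $\alpha$. It also follows that the integrand in (2) is almost surely continuous at $(\zeta,\Psi)$, and that its conditional mean given $\Psi$ is zero. $\Box$

**The deletion scheme.** For each $T$ let $\mathcal E_1,\dots,\mathcal E_n$ be i.i.d., where $n\to\infty$, and let $\mathcal E_0$ be independent of them. Let $x_b=x(\mathcal E_b)\in\mathbb R^k$ have mean zero. Suppose that for some $1\le B=o(\sqrt n)$,

$$Ex_bx_b'\to I_k,\qquad E\big[\|x_b\|^2\mathbb I\{\|x_b\|>B\}\big]\to0,\qquad \xi_T=n^{-1/2}\sum_bx_b+o_p(1).\tag{3}$$

Let $s_b$ be $x_b\mathbb I\{\|x_b\|\le B\}$ minus its mean. Then $\|s_b\|\le2B$, and $E\|s_b-x_b\|^2$ is at most the middle expression in (3). For $\|\lambda\|\le1$ put

$$p=2B/\sqrt n,\qquad a_b=\lambda's_b/\sqrt n,\qquad p_b=p-(1-p)a_b.$$

Take $T$ large enough that $p\le1/2$. Since $|a_b|\le p$, we have $p_b\in[0,2p]$. Given all the $\mathcal E_b$, draw independent Bernoulli($p_b$) deletion indicators $I_b$. Let $J_\lambda=\{b:I_b=0\}$ be the retained set.

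**Lemma 4.** *Suppose that (3) holds and that $\Psi_T$ is a tight sequence of functions of $(\mathcal E_0,\dots,\mathcal E_n)$. Let $\widetilde\Psi(J)\in\mathcal C$ be a function of $J$, $\mathcal E_0$ and $(\mathcal E_b)_{b\in J}$ only. If the distance between $\widetilde\Psi(J_\lambda)$ and $\Psi_T$ is $o_p(1)$ for each $\|\lambda\|\le1$, then every subsequential limit of $(\xi_T,\Psi_T)$ has the form $(\zeta,\Psi)$ with independent components.*

**Proof.** By Lindeberg's theorem, $\xi_T\Rightarrow\zeta$. Let $\Lambda=\prod_b(1+a_b)$. Then $E\Lambda^2=(1+Ea_1^2)^n=O(1)$.

We have $\sum a_b=\lambda'\xi_T+o_p(1)$. The sum $\sum a_b^2$ has mean tending to $\|\lambda\|^2$ and variance at most $p^2nEa_1^2\to0$. Since $\max_b|a_b|\le p\to0$, expanding the logarithm gives

$$\Lambda=\exp(\lambda'\xi_T-\|\lambda\|^2/2)+o_p(1).$$

Let $f\ge0$ be bounded and Lipschitz on $\mathcal C$, and fix a set $J$. Note that $1-p_b=(1-p)(1+a_b)$, $Ep_b=p$ and $Ea_b=0$. Integrating out the $\mathcal E_b$ with $b\in\{1,\dots,n\}\setminus J$ therefore gives

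$$\begin{aligned}E\big[f(\widetilde\Psi(J))\mathbb I\{J_\lambda=J\}\big]&=(1-p)^{|J|}p^{n-|J|}E\Big[f(\widetilde\Psi(J))\prod_{b\in J}(1+a_b)\Big]\\&=E\big[\Lambda f(\widetilde\Psi(J))\mathbb I\{J_0=J\}\big].\end{aligned}$$

Summing over $J$ yields the exact identity $Ef(\widetilde\Psi(J_\lambda))=E[\Lambda f(\widetilde\Psi(J_0))]$. By the hypothesis and the Cauchy-Schwarz inequality, $Ef(\Psi_T)=E[\Lambda f(\Psi_T)]+o(1)$. As $\Lambda$ is uniformly integrable, any limit satisfies

$$E\big[e^{\lambda'\zeta}f(\Psi)\big]=e^{\|\lambda\|^2/2}Ef(\Psi),\qquad\|\lambda\|\le1.$$

A finite measure is determined by its Laplace transform near zero. Hence $E[f(\Psi)\mathbb I\{\zeta\in\cdot\}]=Ef(\Psi)\,P\{\zeta\in\cdot\}$ for all such $f$, which is independence. $\Box$

**Lemma 5.** *Let $N=\lceil\sqrt n\rceil$, and let $\mathcal A_j$ be an independent uniformly drawn subset of $\{1,\dots,n\}$ of size $j$.*

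*(a) Let $v_1,\dots,v_n$ be bounded functions on $\Theta$ determined by the $\mathcal E_b$, and let $\mu=\max_{j\le N}E\|\sum_{b\in\mathcal A_j}v_b\|_\infty$. Then*

$$E\Big\|\sum_b\sigma_bI_bv_b\Big\|_\infty\le6B\mu,\qquad E\Big\|\sum_b(I_b-p_b)v_b\Big\|_\infty\le12B\mu.$$

*The same holds with all expectations taken conditional on the $\mathcal E_b$.*

*(b) If $v_b=v(\mathcal E_b)$ has mean zero, then*

$$E\Big\|\frac{\sum_{b\in J_\lambda}v_b}{(1-p)\sqrt n}-\frac{\sum_{b\le n}v_b}{\sqrt n}\Big\|_\infty\le\|Ev_1s_1'\|_\infty+CB\,E\Big\|\frac1N\sum_{b\le N}v_b\Big\|_\infty.$$

**Proof.** (a) Using common uniform variables, construct $\bar I_b\ge I_b$ which are i.i.d. Bernoulli($2p$) and independent of the $\mathcal E_b$. By contraction, replacing $I_b$ with $\bar I_b$ cannot decrease the first expectation.

Each of the two sets $\{b:\bar I_b=1,\sigma_b=\pm1\}$ is uniformly distributed given its size, and the mean size is $np\le2BN$. Split such a set at random into at most $1+\text{size}/N$ pieces, each of size at most $N$. Its contribution is then at most $(1+2B)\mu\le3B\mu$. This proves the first bound. The second follows by symmetrization conditional on the $\mathcal E_b$.

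(b) The difference inside the norm equals

$$\frac1n\sum_bv_bs_b'\lambda-\frac1{(1-p)\sqrt n}\sum_b(I_b-p_b)v_b.$$

Part (a) bounds the second term, since here $\mu=E\|\sum_{b\le N}v_b\|_\infty$. The first term has mean $Ev_1s_1'\lambda$. By symmetrization and contraction, its expected distance from that mean is at most $8B\,E\|n^{-1}\sum_{b\le n}v_b\|_\infty$. This bound can only increase when $n$ is replaced by $N$. $\Box$

**Proof of Theorem 1.** Assumption 4 and the Arzelà-Ascoli theorem make $\Psi_T$ tight. Define the linear map $\Pi y=y-\Sigma(\cdot,\theta_0)\Sigma_0^{-1}y(\theta_0)$, which has norm at most $1+\bar\lambda^2$. Since $g_T(\theta_0)=O_p(1)$,

$$\big\|h_T-m_T-\Pi(g_T-m_T)\big\|_\infty=O_p(1)\,\|\widehat\Sigma-\Sigma\|_\infty.\tag{4}$$

Suppose first that Assumption 1 holds. By (4), we may replace $\xi_T$ by $\Sigma_0^{-1/2}g_T(\theta_0)$, and $\Psi_T(z)$ by $R(\Sigma_0^{1/2}z,m_T+\Pi(g_T-m_T),\Sigma)$. Multiply a bounded Lipschitz function of the former by a bounded Lipschitz function of finitely many values of the latter. The product is a bounded Lipschitz functional of $g_T-m_T$, uniformly in $T$. Under the Gaussian process $G$ its expectation factors, because $G(\theta_0)$ and $\Pi G$ are independent. This gives asymptotic independence.

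Now suppose that Assumption 5 holds.

*Step 1: independent blocks.* Choose integers $\ell\to\infty$ with $\ell\le T^{1/4}$ and $\ell\,r(\lceil T^{1/4}\rceil)\to0$. Put $n=\lfloor T/\ell\rfloor$ and $B=\ell^{1/4}$.

Let $\mathcal E_b$ consist of the innovations $e_{(b-1)\ell+1},\dots,e_{b\ell}$ and an independent copy of an infinite past, drawn separately for each block. For $t$ in block $b$, let $\bar y_t$ be $y_t$ computed with this artificial past. The sums $S_b=\ell^{-1/2}\sum_{t\in\text{block }b}\bar y_t$ are then i.i.d. copies of $g_\ell-m_\ell$. Let $\mathcal E_0$ contain all remaining innovations, together with independent copies $\mathcal E_b'$ of the blocks.

Note that $r(1)\le jr(j)<\infty$ for large $j$. The last $T-n\ell$ observations therefore contribute $O_p(\ell/\sqrt T)$, and in the norm $\|\cdot\|_\infty$,

$$g_T-m_T=\sqrt{\ell/T}\sum_bS_b+w+o_p(1),\qquad w=T^{-1/2}\sum_{t\le n\ell}(y_t-\bar y_t).\tag{5}$$

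*Step 2: the influence of one block on $w$.* Let $w^{b}$ be $w$ with $\mathcal E_b$ replaced by $\mathcal E_b'$. At position $i$ within a block, $\bar y_t$ is a version of $y_t^{[i]}$. So the terms $y_t-\bar y_t$ in block $b$ have total $L^2$ norm at most $\Delta$, both before and after the replacement.

At $t=b\ell+i$ with $i\ge1$, $\bar y_t$ is unchanged. The old and new values of $y_t$ can both be compared with one version of $y_t^{[i]}$, so these terms change by at most $2\Delta$ in total. Hence

$$\big(E\|w^b-w\|_\infty^2\big)^{1/2}\le4\Delta/\sqrt T.\tag{6}$$

The same bound holds when the presample innovations are resampled. Since $Ew(\theta_0)=0$, the Efron-Stein inequality gives $E\|w(\theta_0)\|^2\le8(n+1)\Delta^2/T\to0$.

Put $x_b=\Sigma_0^{-1/2}S_b(\theta_0)$. By Assumption 5(i), $x_b\Rightarrow\zeta$ and $Ex_bx_b'\to I_k$, so $\|x_b\|^2$ is uniformly integrable. Together with (5), this verifies (3).

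*Step 3: the effect of deletion.* Let $v_b=\Pi S_b$, and let $\widetilde w(J)$ be $w$ with $\mathcal E_b$ replaced by $\mathcal E_b'$ for all blocks $b\notin J$. Define

$$\widetilde h(J)=m_T+\frac{\sqrt{\ell/T}}{1-p}\sum_{b\in J}v_b+\Pi\widetilde w(J),\qquad\widetilde\Psi(J)(z)=R(\Sigma_0^{1/2}z,\widetilde h(J),\Sigma).\tag{7}$$

Assumption 5(i) gives $\|Ev_1x_1'\|_\infty\to0$ and $\sup_\theta E\|v_1(\theta)\|^2=O(1)$. By Cauchy-Schwarz, $\|Ev_1s_1'\|_\infty\to0$. Summing over positions within a block gives $E\|N^{-1}\sum_{b\le N}v_b\|_\infty\le C\sqrt\ell\,r(N)$. The bound in Lemma 5(b) therefore tends to zero.

To compare $\widetilde w(J_\lambda)$ with $w$, process the blocks one at a time. Once processed, block $j$ has density $1+(1-p)a_j$ with respect to its original law. Block $b$ is replaced with conditional probability at most $2p$. Thus

$$E\|\widetilde w(J_\lambda)-w\|_\infty\le2p\sum_bE\Big[\prod_{j<b}\big(1+(1-p)a_j\big)\,\|w^b-w\|_\infty\Big].$$

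The products have uniformly bounded second moments. By Cauchy-Schwarz and (6), the right side is at most $Cnp/\sqrt T\le2CB/\sqrt\ell\to0$.

Combining these bounds with (4) and (5) gives $\|\widetilde h(J_\lambda)-h_T\|_\infty=o_p(1)$. Assumption 4 now verifies the hypothesis of Lemma 4. In both cases (1) follows from Lemma 3. $\Box$

**Proof of Theorem 2.** Take $n=T$, $\mathcal E_t=X_t$ and $B=B_T$, so that (3) holds. Use (7) with $\ell=1$, $v_t=\Pi y_t$ and $\widetilde w=0$. Now $Ev_1x_1'=0$ exactly, so $\|Ev_1s_1'\|_\infty\le C\tau(B_T)$. By Lemma 5(b) and (4),

$$\|\widetilde h(J_\lambda)-h_T\|_\infty=O_p(1)\big\{B_T\,r(\lceil\sqrt T\rceil)+\tau(B_T)+\|\widehat\Sigma-\Sigma\|_\infty\big\}=o_p(1/L_T).$$

The profile is tight because the Lipschitz constant in $\xi$ does not involve $L_T$. Assumption 4 and Lemmas 4 and 3 complete the proof. $\Box$

**Proof of Proposition 1.** Let $\nu=1/(1-\beta)\in[1,2]$. Let $\Theta$ be the unit ball of the dual of the sequence space $\ell_\nu$, and let $\theta_0=0$. Under $P_M$, $M\ge1$, the variables $x_t$ and $\sigma_t$ are random signs and $j_t$ is uniform on $\{1,\dots,M\}$, all independent. The observation is $X_t=(x_t,\sigma_t,j_t,M)$, and

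$$\varphi(X_t,\theta)=x_t+\mathbb I\{x_t=1\}\sigma_t\theta_{j_t}.$$

Then $m_T=0$, $\Sigma(\theta,\theta_0)=1$ and $\Sigma(\theta,\theta)\in[1,3/2]$. Since $M$ is observed, we may take $\widehat\Sigma=\Sigma$.

For a finitely supported integer sequence $\omega$, put $h_\omega(\theta)=T^{-1/2}\sum_j\omega_j\theta_j$. Then $h_T=h_{\widehat\omega}$, where $\widehat\omega_j=\sum_t\mathbb I\{x_t=1,j_t=j\}\sigma_t$.

Consider a sample of size $N$. Integrality gives $E\|\widehat\omega\|_\nu^\nu\le E\|\widehat\omega\|_2^2=N/2$, so $r(N)\le2N^{-\beta}$. As $M\to\infty$ the $j_t$ become distinct, and $\|\widehat\omega\|_\nu^\nu$ becomes Binomial$(N,1/2)$. Hence $r(N)\ge N^{-\beta}/2$.

From now on take $M=T^3$. The Gaussian counterpart of $h_T$ is $\sum_{j\le M}\gamma_j\theta_j$, with $\gamma_j$ i.i.d. $N(0,1/(2M))$. With probability tending to one, all $|\gamma_j|<T^{-1/2}/2$. Its distance from the set $\{h_\omega\}$ is then $\|\gamma\|_\nu\ge\|\gamma\|_2$, and $\|\gamma\|_2\to2^{-1/2}$ in probability. Since $h_T$ belongs to that set, Assumption 1 fails.

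Let $\chi(\omega)=(2\#\{j:\omega_j\ne0\}-T)/\sqrt T$. Two sequences $\omega,\omega'$ differ in at least $\sqrt T|\chi(\omega)-\chi(\omega')|/2$ coordinates. Therefore

$$2L_T\|h_\omega-h_{\omega'}\|_\infty\ge2\big(|\chi(\omega)-\chi(\omega')|/2\big)^{1/\nu}\ge\min\{2,|\chi(\omega)-\chi(\omega')|\}.$$

The statistic

$$R(\xi,h)=-\min\Big\{1,\ \inf_\omega\big(|\xi-\chi(\omega)|+2L_T\|h-h_\omega\|_\infty\big)\Big\}$$

satisfies Assumption 4. By the preceding inequality, its profile is $-\min\{1,|z-\chi(\widehat\omega)|\}$. An interval of length $2\alpha$ has standard normal probability below $\alpha$, so $c_\alpha\le-\alpha$. With probability tending to one the $j_t$ are distinct, in which case $\xi_T=\chi(\widehat\omega)$ and $R=0$. $\Box$

**Proof of Lemma 1.** Let $N=\lceil\sqrt T\rceil$. The supremum in $\widehat r_T$ is the supremum of $N^{-1}\sum_{t\in\mathcal A}f_t$ over vectors $f_t=a'(\varphi(X_t,\theta)-\bar\varphi(\theta))$ with $\sum_tf_t^2\le T$. These vectors lie in a subspace of $\mathbb R^T$ which has dimension at most $d$ and is orthogonal to the constants.

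If $o_1,o_2,\dots$ is an orthonormal basis of this subspace, the supremum is at most

$$\frac{\sqrt T}N\Big(\sum_j\Big(\sum_{t\in\mathcal A}o_{jt}\Big)^2\Big)^{1/2}.$$

Each inner square has mean $N(T-N)/(T(T-1))\le N/T$. Jensen's inequality gives $\widehat r_T\le\sqrt{d/N}$. $\Box$

**Proof of Theorem 3.** Premultiplying $\varphi$ by a nonsingular matrix changes none of QLR, $c_\alpha$ and $\widehat r_T$, so we may assume $\Sigma_0=I_k$. Assumption 6(i) gives $\widehat\Sigma_0\to I_k$ in probability. Take $n=T$ and $\mathcal E_t=X_t$. Let $B\to\infty$ slowly enough that $B=o(\sqrt T)$ and $B\widehat r_T=o_p(1)$. Then (3) holds.

The profile is

$$\Psi_T(z)=\|z\|^2-\rho(z)^2,\qquad\rho(z)=\inf_\theta\|g^z(\theta)\|_{\widehat\Sigma(\theta,\theta)}\le\|z\|,$$

where

$$g^z(\theta)=g_T(\theta)+\widehat\Sigma(\theta,\theta_0)\big\{\widehat\Sigma_0^{-1/2}z-\widehat\Sigma_0^{-1}g_T(\theta_0)\big\}.\tag{8}$$

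It is tight by Lemma 2(a), since locally uniformly bounded convex functions are locally equicontinuous.

Let $g_J$ be $\sqrt T$ times the mean of $\varphi(X_t,\cdot)$ over $J$, and let $\widehat\Sigma_J$ be the sample covariance over $J$. Define $g_J^z$, $\rho_J$ and $\widetilde\Psi(J)$ by the formulas above with these inputs, setting $\widetilde\Psi(J)=0$ if it is undefined. Below $J=J_\lambda$, and all $o_p(1)$ terms are uniform in the parameter values and in bounded $z$.

Write $H_\theta=\widehat\Sigma(\theta,\theta)^{1/2}$ and $u_t(\theta)=H_\theta^+(\varphi(X_t,\theta)-\bar\varphi(\theta))$. Then $\varphi(X_t,\theta)-\bar\varphi(\theta)=H_\theta u_t(\theta)$ and $\sum_tu_t=0$. Moreover, $T^{-1}\sum_tu_t(\theta)u_t(\theta)'$ is a projection.

For nested random subsets $\mathcal A_j\subset\mathcal A_N$,

$$E^*\Big[\sum_{t\in\mathcal A_N}u_t\,\Big|\,\mathcal A_j\Big]=\frac{T-N}{T-j}\sum_{t\in\mathcal A_j}u_t.$$

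By Jensen's inequality, the conditional version of Lemma 5(a) thus applies with $\mu\le TN\widehat r_T/(T-N)$. We obtain

$$T^{-1/2}\sum_t(I_t-p_t)u_t(\theta)=o_p(1),\qquad T^{-1}\sum_tI_t\|u_t(\theta)\|^2=o_p(1).\tag{9}$$

The second statement follows from the first bound in Lemma 5(a), by applying Khintchine's inequality to each coordinate and each $\theta$.

By Cauchy-Schwarz, $T^{-1}\sum_tu_t(\theta)(s_t-x_t)'=o_p(1)$. Also $T^{-1}\sum_tu_t(\theta)x_t'=V(\theta)\widehat\Sigma_0^{1/2}$. Using (9) and $\sum_tu_t=0$,

$$T^{-1/2}\sum_{t\in J}u_t(\theta)=-T^{-1/2}\sum_tp_tu_t(\theta)+o_p(1)=V(\theta)\lambda+o_p(1).$$

Since $|J|/T\to1$ in probability, this gives

$$g_J(\theta)=g_T(\theta)+H_\theta\{V(\theta)\lambda+o_p(1)\}.\tag{10}$$

In particular, the mean of $u_t$ over $J$ is $o_p(1)$. The second part of (9) and Cauchy-Schwarz then give

$$\widehat\Sigma_J(\theta,\tilde\theta)=\widehat\Sigma(\theta,\tilde\theta)+H_\theta\,o_p(1)\,H_{\tilde\theta}.\tag{11}$$

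For the subsample, the term in braces in (8) is therefore $z-\xi_T-\lambda+o_p(1)$. It is multiplied by $H_\theta\{V(\theta)+o_p(1)\}$, so the terms in $\lambda$ cancel against (10). Since $g^z(\theta)=g_T(\theta)+H_\theta V(\theta)(z-\xi_T)$, we conclude that

$$g_J^z(\theta)=g^z(\theta)+H_\theta\,o_p(1).$$

By (11), $\widehat\Sigma_J(\theta,\theta)$ lies between $(1\pm o_p(1))\widehat\Sigma(\theta,\theta)$ in the semidefinite order. Hence $\rho_J\le(1+o_p(1))\rho+o_p(1)$, and the same holds with $\rho$ and $\rho_J$ interchanged. Both are at most $\|z\|$, so $\widetilde\Psi(J_\lambda)-\Psi_T=o_p(1)$. Lemma 4 gives asymptotic independence under our normalization, and Lemma 3 gives (1). $\Box$

**Proof of Lemma 2.** (a) Positive semidefiniteness of $\widehat\Sigma$ implies that $\|V(\theta)\|\le1$. It also implies that the columns of $\widehat\Sigma(\theta,\theta_0)$ lie in the range of $\widehat\Sigma(\theta,\theta)$. Values of $\theta$ for which $h_T(\theta)$ lies outside this range therefore never affect the infimum. For the others, put $\bar h(\theta)=(\widehat\Sigma(\theta,\theta)^+)^{1/2}h_T(\theta)$. Then

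$$\Psi_T(z)=\sup_\theta\big\{z'A(\theta)z-2\bar h(\theta)'V(\theta)z-\|\bar h(\theta)\|^2\big\}.\tag{12}$$

Each term is convex and at most $\|z\|^2$, and the term for $\theta_0$ is zero.

(b) Let $\eta=\min\{\widehat\delta(\theta),\kappa/2\}$, so that $\|\bar h\|\le\eta$. We may assume $\eta>0$. We claim that $\zeta'A\zeta-2\bar h'V\zeta>\kappa\eta$ with probability greater than $\alpha$.

If $\|A\|\ge\eta$, let $a$ be a leading unit eigenvector of $A$. The inequality holds on the event $\{(a'\zeta)^2>\kappa,\ \bar h'V\zeta\le0\}$. By symmetry, this event has probability at least $P\{N(0,1)>\sqrt\kappa\}>\alpha$.

Otherwise $\|\bar h\|=\eta$, and all singular values of $V$ exceed $1/2$. Then $-2\bar h'V\zeta$ is centered normal with standard deviation at least $\eta$. The claim follows because $\kappa\le\sqrt\kappa$ and $\zeta'A\zeta\ge0$.

By (12) and the claim, $c_\alpha\ge\kappa\eta-\eta^2\ge\kappa\eta/2$.

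(c) Take $0<\eta<\min\{\sup_\theta\widehat\delta(\theta),\kappa/2\}$, and let $O=\{\theta:\widehat\delta(\theta)<\eta\}$. If $\widehat\Sigma(\theta,\theta)$ is singular, then $\|A(\theta)\|=1$. So $\widehat\Sigma(\theta,\theta)$ is nonsingular on $O$, and $\widehat\delta$ is continuous at each point of $O$. Thus $O$ is open. It contains $\theta_0$ and is not all of $\Theta$, so it has a boundary point $\theta_1\notin O$.

The function $\|h_T(\theta)\|^2_{\widehat\Sigma(\theta,\theta)}$ is a supremum of continuous functions, and hence lower semicontinuous. Its value at $\theta_1$ is therefore at most $\eta^2$, while $\widehat\delta(\theta_1)\ge\eta$. Part (b) gives $c_\alpha\ge\kappa\eta/2$. Letting $\eta$ increase completes the proof. $\Box$

**Proof of Theorem 4.** Part (a) follows from Lemma 3, since the proofs of Theorems 1 and 3 establish asymptotic independence.

For (b), fix a small $\eta\in(0,\kappa/4)$. Since $\delta_T(\theta_0)=0$, Assumption 7 gives, for large $T$, a nonrandom $\theta_T$ with $\delta_T(\theta_T)=\eta$. Evaluate all quantities at $\theta_T$, and let $A_P$ and $\bar m$ be the population versions of $A$ and $\bar h$.

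Assumptions 2 and 3 give $A=A_P+o_p(1)$. By (4),

$$\bar h-\bar m=\Sigma(\theta_T,\theta_T)^{-1/2}\,\Pi(g_T-m_T)(\theta_T)+o_p(1).$$

Under the covariance function $\Sigma$, the leading term has second moment $\operatorname{tr}A_P\le k\|A_P\|$. Apply Chebyshev's inequality, directly under Assumption 5 or to the Gaussian limit under Assumption 1. For every $c>0$,

$$\limsup P\{\|\bar h-\bar m\|\ge c\}\le k\limsup\|A_P\|/c^2.$$

In particular, $\limsup P\{\|\bar h\|>\kappa/2\}\le16k\eta/\kappa^2$.

Along subsequences with $\|A_P\|\ge\eta^3$, we have $\widehat\delta\ge\eta^3/2$ with probability tending to one. Along those with $\|A_P\|<\eta^3$, we have $\|\bar m\|=\eta$, so $\limsup P\{\|\bar h\|\le\eta/2\}\le4k\eta$. Lemma 2(b) now yields

$$\limsup P\{c_\alpha<\kappa\eta^3/4\}\le20k\eta/\kappa^2.$$

Apply (2) with $\psi(c)=\min\{1,4|c|/(\kappa\eta^3)\}$. This gives $\limsup|P\{QLR>c_\alpha\}-\alpha|\le20k\eta/\kappa^2$. Let $\eta\to0$. $\Box$

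**Proof of Proposition 2.** Under $P_j$, $j\ge2$, let $x_t$ be a random sign. Let $\iota_t$ be Bernoulli($2/j$) when $x_t=1$, and zero otherwise. Put

$$W_t=j^{-2}(\iota_t-1/j),\qquad\varphi(X_t,\theta)=x_t+\theta W_t,\qquad\theta_0=0.$$

The vector $X_t=(x_t,W_t)$ has mean zero, and $|W_t|\le1/4$. Assumptions 1–3 follow from the central limit theorem and law of large numbers for uniformly bounded vectors.

Take $j=T$ and let $M=\sum_t\iota_t$. Given the signs, $M$ is Binomial$(T(1+\bar x)/2,\,2/T)$. So $\xi_T$ and $M$ converge jointly to independent $N(0,1)$ and Poisson(1) variables.

The value $h_T(\theta)/\sqrt T$ is the intercept in the regression of $\varphi(X_t,\theta)$ on $x_t$, which is the average of the two group means. Hence

$$h_T(\theta)=\theta\eta,\qquad\eta=T^{-5/2}\Big(\frac M{1+\bar x}-1\Big).$$

Here $\eta=o_p(1)$ and $1/|\eta|=O_p(T^3)$. Uniformly in $\theta$, we have $A(\theta)=O_p(T^{-4})$, while $V(\theta)$ and $\widehat\Sigma(\theta,\theta)$ tend to one. By (12), locally uniformly in $z$,

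$$\Psi_T(z)/(2|\eta|)=\max\{0,-\operatorname{sign}(\eta)z\}+o_p(1).$$

Outside an event of vanishing probability, the test therefore rejects exactly when $-\operatorname{sign}(\eta)\xi_T$ exceeds the standard normal $(1-\alpha)$-quantile.

If $M\ne1$, then $\operatorname{sign}(\eta)=\operatorname{sign}(M-1)$ with probability tending to one, and the limiting rejection probability is $\alpha$. If $M=1$, then $\operatorname{sign}(\eta)=-\operatorname{sign}(\xi_T)$, and it is $2\alpha$. Finally, $P\{M=1\}\to e^{-1}$. $\Box$

**Proof of Corollary 1.** Lemma 1 with $d=k(q+1)$ verifies Assumption 6(ii), so (2) holds. If $Z_tD_t'=0$ for all $t$, then $\Psi_T\equiv0$ and $c_\alpha=0$, and the test does not reject.

Work on the event that $\widehat\Sigma_0$ is nonsingular and $\|\xi_T\|(1+\|\xi_T\|)\le T/5$, whose probability tends to one. We show that if some $Z_tD_t'\ne0$, then $\sup_\theta\widehat\delta(\theta)\ge1/2$. Lemma 2(c) then gives $c_\alpha\ge\kappa^2/4$, and the result follows from (2) with $\psi(c)=\min\{1,4|c|/\kappa^2\}$.

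Suppose that $\widehat\delta(\theta)<1/2$ for all $\theta$. Let $\theta$ differ from $\theta_0$ by $s$ in coordinate $j$ only. Then

$$\widehat\Sigma(\theta_0,\theta)+g_T(\theta_0)g_T(\theta)'/T=\Omega_0-s\Omega_j,$$

where $\Omega_0=T^{-1}\sum_tZ_tZ_t'U_t^2$ is positive definite and $\Omega_j=T^{-1}\sum_tZ_tZ_t'U_tD_{tj}$ is symmetric.

For $a\ne0$, put $\varsigma=\|\widehat\Sigma(\theta,\theta)^{1/2}a\|$. Since $\widehat\delta(\theta)<1/2$, we have $\varsigma>0$ and

$$\|\widehat\Sigma_0^{-1/2}\widehat\Sigma(\theta_0,\theta)a\|\ge\varsigma/\sqrt2,\qquad|a'g_T(\theta)|\le\varsigma(1+\|\xi_T\|).$$

Consequently

$$\|\widehat\Sigma_0^{-1/2}(\Omega_0-s\Omega_j)a\|\ge\varsigma/2.\tag{13}$$

So $\Omega_0-s\Omega_j$ is nonsingular for every real $s$. The symmetric matrix $\Omega_0^{-1/2}\Omega_j\Omega_0^{-1/2}$ then has no nonzero eigenvalue, and $\Omega_j=0$.

Now (13) shows that $\varsigma$ is bounded in $s$. Hence so is

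$$\sum_t\big(a'Z_t(U_t-sD_{tj})\big)^2=T\varsigma^2+(a'g_T(\theta))^2.$$

This forces $a'Z_tD_{tj}=0$ for all $t$. Since $a$ and $j$ were arbitrary, $Z_tD_t'=0$ for all $t$. $\Box$
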